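\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\operatorname{e}}

\begin{document}
\title{Smoothness for the dyadic model by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Barbato, Morandin and Romito that
positive finite energy solutions of the viscous dyadic model are unique and
smooth in the Navier--Stokes range. The estimate that proves uniqueness, applied
to a solution and a rescaled copy of it, bounds the time derivative. The energy
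balance turns this into a subcritical bound on the solution. The same tools give
their theorem on the inviscid problem.
\end{abstract}
\maketitle

\section{Introduction}

The dyadic model \cite{FriPav04,KatPav05} is an infinite chain of ordinary
differential equations that retains the quadratic structure and the energy
balance of the Euler and Navier--Stokes equations. Barbato, Morandin and Romito
\cite{BarMorRom11} proved two theorems on its positive solutions, one with
viscosity and one without. Here both are derived from one weighted estimate on
the difference of two solutions. The proofs are self--contained.

\subsection{The viscous problem}

Set $\lambda_n=2^n$ and $X_0=0$. For $\nu>0$ and $\beta>0$ the system is
\begin{equation}\label{e:dyadic}
  \begin{cases}
    \dot X_n=-\nu\lambda_n^2X_n+\lambda_{n-1}^\beta X_{n-1}^2
             -\lambda_n^\beta X_nX_{n+1},\\
    X_n(0)=x_n,
  \end{cases}
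  \qquad n\geq1.
\end{equation}
A \emph{solution} is any sequence of $C^1$ functions that satisfies
\eqref{e:dyadic}, and a sequence is \emph{positive} if all its terms are
$\geq0$. We write $H=\ell^2$.

Cheskidov \cite{Che08} showed that solutions are smooth for $\beta\leq2$ and
that large positive solutions blow up for $\beta>3$. The range
$\beta\in(2,\frac52]$, which models the three dimensional Navier--Stokes
equations, was settled in \cite{BarMorRom11}. That proof builds an invariant
region for rescaled pairs $(X_n,X_{n+1})$, with parameters tuned so that two
explicit polynomials are positive. A regularity criterion and a fixed point
argument for rough data complete it.

The closest work to ours is that of Zhang \cite{Zha26}, who reaches all
$\beta\leq3$ for \emph{smooth} positive data. Zhang shows that
$\sum_n2^{-n}\dot X_n^2$ does not increase while the solution is smooth. A
backward propagation lemma then shows, by contradiction, that the critical
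quantity $\lambda_n^{\beta-2}X_n$ tends to zero uniformly in time. Local
existence, a regularity criterion and a continuation argument conclude the proof.

We prove the following statement, which contains Theorem~A of
\cite{BarMorRom11}.

\begin{alphtheorem}\label{t:viscous}
Let $\nu>0$ and $\beta\in(2,3)$. For every positive $x\in H$,
problem~\eqref{e:dyadic} has exactly one solution. It is global and positive,
and for all $\gamma>0$ and $\tau>0$,
\begin{equation}\label{e:smooth}
  \sup_{t\geq\tau}\,\sup_{n\geq1}\bigl(\lambda_n^\gamma X_n(t)\bigr)<\infty.
\end{equation}
\end{alphtheorem}

The idea is that $aX(at)$ solves \eqref{e:dyadic} with viscosity $a\nu$. We
compare it with $X(t)$ by the uniqueness estimate and let $a\to1$. This bounds
$t\dot X(t)$ in terms of the initial energy alone. The Cauchy--Schwarz
inequality in the energy balance then gives
\[
  \lambda_nX_n(t)\leq\frac{2\|x\|_H}{\nu t},
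\]
which is better than the critical decay $\lambda_n^{2-\beta}$. The argument acts
directly on the global solution with datum in $H$. It needs no invariant region,
backward propagation, local theory or continuation.

Three ingredients are borrowed. The weights $2^{-n}$ and the cancellation they
produce come from the uniqueness proof of Barbato, Flandoli and Morandin
\cite{BarFlaMor10}, used again in \cite{BarMorRom11,BarMor13}. The idea of
obtaining regularity from a bound on $\dot X$ with these weights is Zhang's. The
derivation of a $1/t$ bound from scaling and contraction is the classical
argument of B\'enilan and Crandall \cite{BenCra81} for homogeneous equations.
What we add is to let the viscosity vary, so that their argument applies to
\eqref{e:dyadic}, and to read the subcritical bound off the energy balance.

\subsection{The inviscid problem}

Now let $\nu=0$ and $\beta=\frac52$. Theorem~B of \cite{BarMorRom11} states that
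the decay $\lambda_n^{-\gamma}$ persists for $\gamma$ slightly larger than
$\frac12$, and that the resulting solution is the vanishing viscosity limit.
Barbato and Morandin \cite{BarMor13} later proved uniqueness for all positive
data in $H$. Cheskidov and Zaya \cite{CheZay16} reached $\gamma=\frac35$, by
comparison estimates that end in a numerical check, and conjectured regularity
up to the Onsager exponent $\frac56$. Our argument covers every exponent between
$\frac12$ and $\frac56$, so it contains Theorem~B of \cite{BarMorRom11}.

\begin{alphtheorem}\label{t:inviscid}
Let $\beta=\frac52$ and $\gamma\in(\frac12,\frac56)$, and suppose that
$0\leq x_n\leq K\lambda_n^{-\gamma}$ for all $n\geq1$ and some $K>0$. Then
problem~\eqref{e:dyadic} with $\nu=0$ has a global positive solution $X$ with
\begin{equation}\label{e:bound}
  \sup_{t\geq0}\,\sup_{n\geq1}\bigl(\lambda_n^\gamma X_n(t)\bigr)\leq CK,
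\end{equation}
and it has no other solution for which the left--hand side is finite. The
solution $X^{[\nu]}$ with viscosity $\nu>0$ and the same datum satisfies
\begin{equation}\label{e:rate}
  |X_n^{[\nu]}(t)-X_n(t)|\leq CK\sqrt{\lambda_n\nu t},
  \qquad n\geq1,\quad t\geq0.
\end{equation}
The constant $C$ depends only on $\gamma$.
\end{alphtheorem}

Section~\ref{s:stability} contains the stability lemma.
Theorem~\ref{t:viscous} is proved in Section~\ref{s:viscous} and
Theorem~\ref{t:inviscid} in Section~\ref{s:inviscid}.

\section{The stability lemma}\label{s:stability}

In this section $\nu\geq0$ and $x\in H$ is positive. As in \cite{BarMorRom11},
we also use a \emph{truncated system}, which consists of the first $N$ equations
of \eqref{e:dyadic} closed by $X_{N+1}=X_N$. We recall three standard facts
\cite{Che08}, with their proofs.
\begin{itemize}
\item \emph{Positivity.} Every solution, truncated or not, is positive. Indeed
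  $\dot X_n\geq-f_nX_n$ with $f_n=\nu\lambda_n^2+\lambda_n^\beta X_{n+1}$, so
  $X_n(t)\exp\int_0^tf_n$ is non--decreasing.
\item \emph{Energy.} Multiplying the $n$th equation by $X_n$ and summing over
  $n\leq m$ (with $m\leq N$ in the truncated case) gives
  \begin{equation}\label{e:balance}
    \nu\sum_{n=1}^m\lambda_n^2X_n^2+\lambda_m^\beta X_m^2X_{m+1}
      =-\sum_{n=1}^mX_n\dot X_n.
  \end{equation}
  The second term is non--negative, so integration in time yields
  \begin{equation}\label{e:energy}
    \|X(t)\|_H^2+2\nu\int_0^t\sum_n\lambda_n^2X_n^2\,ds\leq\|x\|_H^2.
  \end{equation}
\item \emph{Existence.} By \eqref{e:energy} the truncated solutions are global,
  and for each $n$ both $X_n$ and $\dot X_n$ are bounded uniformly in $t$ and
  $N$. By the Ascoli--Arzel\`a theorem and a diagonal extraction, along a
  sequence $N\to\infty$ every component converges locally uniformly. The limit
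  satisfies the integrated equations, so it is a global solution of
  \eqref{e:dyadic}.
\end{itemize}

We measure differences in the norm
\[
  \|z\|_*^2=\sum_n\lambda_n^{-1}z_n^2\leq\tfrac12\|z\|_H^2.
\]

\begin{lemma}\label{l:stability}
Let $X$ and $Y$ be solutions on $[0,T]$, with viscosities $\nu\geq0$ and
$\mu\geq0$ and with positive data in $H$. Assume that
\begin{equation}\label{e:tail}
  \lim_{n\to\infty}\lambda_n^{\beta-1}\int_0^T(X_n^3+Y_n^3)\,ds=0.
\end{equation}
If $\nu>0$, then for $t\in[0,T]$,
\begin{equation}\label{e:stability}
  \|X(t)-Y(t)\|_*^2\leq\|X(0)-Y(0)\|_*^2
    +\frac{(\nu-\mu)^2}{2\nu}\int_0^t\sum_n\lambda_nY_n^2\,ds.
\end{equation}
If $\nu=\mu=0$, the same holds without the last term. These bounds also hold for
two solutions of the truncated system, with sums over $n\leq N$ and without
assumption \eqref{e:tail}.
\end{lemma}

\begin{proof}
Set $Z=X-Y$ and $W=X+Y$. Then
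\[
  \dot Z_n=-\lambda_n^2\bigl(\nu Z_n+(\nu-\mu)Y_n\bigr)
    +\lambda_{n-1}^\beta W_{n-1}Z_{n-1}
    -\tfrac12\lambda_n^\beta(W_nZ_{n+1}+W_{n+1}Z_n).
\]
Let $R_n=\lambda_n^{\beta-1}W_nZ_nZ_{n+1}$, so that $R_0=0$. Since
$2\lambda_n^{-1}=\lambda_{n-1}^{-1}$,
\[
  \frac{d}{dt}\bigl(\lambda_n^{-1}Z_n^2\bigr)
    =-2\lambda_n\bigl(\nu Z_n^2+(\nu-\mu)Y_nZ_n\bigr)
     +R_{n-1}-R_n-\lambda_n^{\beta-1}W_{n+1}Z_n^2.
\]
The last term is non--positive. The first term is at most
$\frac{(\nu-\mu)^2}{2\nu}\lambda_nY_n^2$ if $\nu>0$, by completing the square,
and it vanishes if $\nu=\mu=0$. Sum over $n\leq N$ and integrate in time. The
terms $R_{n-1}-R_n$ telescope, and only $-\int_0^tR_N\,ds$ remains to be
controlled.

For the truncated system, $R_N=\lambda_N^{\beta-1}W_NZ_N^2\geq0$. For the full
system, $|Z_n|\leq W_n$ gives $|R_N|\leq\lambda_N^{\beta-1}(W_N^3+W_{N+1}^3)$,
whose integral tends to zero as $N\to\infty$ by \eqref{e:tail}.
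\end{proof}

\section{Uniqueness and smoothing in the viscous case}\label{s:viscous}

Let $\nu>0$ and $\beta\leq3$. Every solution with positive datum $x\in H$
satisfies
\[
  \lambda_n^{\beta-1}\int_0^TX_n^3\,ds
    \leq\|x\|_H\int_0^T\lambda_n^2X_n^2\,ds\longrightarrow0
\]
by \eqref{e:energy}. Hence \eqref{e:tail} is automatic when both viscosities are
strictly positive. Lemma~\ref{l:stability} with $\mu=\nu$ shows that the
solution is unique on every interval $[0,T]$. We denote the global solution by
$X$.

\subsection{Regularity}

The same lemma gives the main estimate.

\begin{proposition}\label{p:smoothing}
For every $t>0$,
\[
  \Bigl(\sum_n\lambda_n^2X_n(t)^2\Bigr)^{\frac12}
    \leq\frac1\nu\|\dot X(t)\|_*
    \leq\frac{2\|x\|_H}{\nu t}.
\]
\end{proposition}

\begin{proof}
Let $D_m=\sum_{n\leq m}\lambda_n^2X_n(t)^2$. By \eqref{e:balance} and the
Cauchy--Schwarz inequality,
\[
  \nu D_m
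    \leq D_m^{\frac12}\Bigl(\sum_{n\leq m}\lambda_n^{-2}\dot X_n(t)^2\Bigr)^{\frac12}
    \leq D_m^{\frac12}\|\dot X(t)\|_*.
\]
This proves the first inequality.

For $a>1$, the sequence $Y(t)=aX(at)$ is a solution with viscosity $\mu=a\nu$
and datum $ax$. By \eqref{e:energy} applied to $Y$, we have
$\int_0^t\sum_n\lambda_nY_n^2\,ds\leq\frac{a}{2\nu}\|x\|_H^2$. Therefore
\eqref{e:stability} gives
\[
  \|aX(at)-X(t)\|_*^2\leq(a-1)^2\Bigl(\frac12+\frac a4\Bigr)\|x\|_H^2.
\]
Divide by $(a-1)^2$ and let $a\downarrow1$. Each component of
$(aX(at)-X(t))/(a-1)$ converges to that of $X(t)+t\dot X(t)$, so by Fatou's
lemma
\[
  \|X(t)+t\dot X(t)\|_*\leq\|x\|_H.
\]
Since $\|X(t)\|_*\leq\|x\|_H$, the second inequality follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:viscous}}

\begin{proof}
Existence, positivity and uniqueness have been shown. By
Proposition~\ref{p:smoothing}, \eqref{e:smooth} holds with $\gamma=1$ for all
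$\tau>0$. Suppose that it holds with some $\gamma\geq1$ for all $\tau>0$, and
fix $\tau$. By positivity there is $C$, independent of $n$, such that
\[
  \dot X_n\leq-\nu\lambda_n^2X_n+C\lambda_n^{\beta-2\gamma}
  \qquad\text{on }[\tfrac\tau2,\infty).
\]
Integrating from $\frac\tau2$, we find for $t\geq\tau$ that
\[
  X_n(t)\leq\|x\|_H\e^{-\nu\lambda_n^2\tau/2}
    +\frac C\nu\lambda_n^{-(2\gamma+2-\beta)}.
\]
So \eqref{e:smooth} holds, for all $\tau>0$, with the exponent
$2\gamma+2-\beta\geq\gamma+(3-\beta)$. Since $\beta<3$, iteration reaches every
exponent.
\end{proof}

\begin{remark}
Only the last step needs $\beta<3$ rather than $\beta\leq3$. The endpoint
$\beta=3$, which we do not treat, is covered for smooth data by \cite{Zha26}.
\end{remark}

\section{The vanishing viscosity limit}\label{s:inviscid}

From now on $\beta=\frac52$ and $\gamma\in(\frac12,\frac56)$, and $C\geq1$
denotes constants that depend only on $\gamma$. Without viscosity we use the
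second term of \eqref{e:balance} in place of the first. To bound $\dot X$ we
compare $X$ with solutions whose data are cut off, in the manner of Bona and
Smith \cite{BonSmi75}.

\begin{proposition}\label{p:inviscid}
Let $X$ solve the truncated system with $\nu=0$ and
$0\leq x_n\leq\lambda_n^{-\gamma}$. Then $X_n(t)\leq C\lambda_n^{-\gamma}$ for
all $n\leq N$ and $t\geq0$.
\end{proposition}

\begin{proof}
Fix $t\geq0$, and let $M\geq1$ be the least number such that
$X_n(t)\leq M\lambda_n^{-\gamma}$ for all $n\leq N$. We must show that
$M\leq C$.

We first bound $\dot X_m(t)$ for a given $m\leq N$. Let $U$ solve the truncated
system with datum $(x_1,\dots,x_m,0,\dots,0)$. Lemma~\ref{l:stability} gives
\[
  \|X(t)-U(t)\|_*^2\leq\sum_{n>m}\lambda_n^{-1-2\gamma}
    \leq C\lambda_m^{-1-2\gamma}.
\]
Apply the lemma also to $U(\cdot+h)$ and $U$, divide by $h^2$ and let
$h\downarrow0$. We obtain $\|\dot U(t)\|_*\leq\|\dot U(0)\|_*$, the monotonicity
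found in \cite{Zha26}. Now $|\dot U_n(0)|\leq C\lambda_n^{5/2-2\gamma}$ for
$n\leq m+1$, and $\dot U_n(0)=0$ for larger $n$. As $\gamma<1$,
\[
  \|\dot U(t)\|_*^2\leq C\sum_{n\leq m+1}\lambda_n^{4-4\gamma}
    \leq C\lambda_m^{4-4\gamma}.
\]
In the rest of the proof all functions are evaluated at time $t$. Since
$|z_n|\leq\lambda_n^{1/2}\|z\|_*$, the two estimates give
\[
  |\dot U_m|\leq C\lambda_m^{\frac52-2\gamma},
  \qquad
  |X_n-U_n|\leq C\lambda_m^{-\gamma}\quad\text{for }|n-m|\leq1.
\]
(If $m=N$, then $U=X$.) For these three values of $n$, both $X_n$ and $U_n$ are
at most $CM\lambda_m^{-\gamma}$. Subtracting the equations for $X_m$ and $U_m$
gives $|\dot X_m-\dot U_m|\leq CM\lambda_m^{5/2-2\gamma}$, and so
\begin{equation}\label{e:derivative}
  |\dot X_m|\leq CM\lambda_m^{\frac52-2\gamma},\qquad m\leq N.
\end{equation}

Next we insert \eqref{e:derivative} in \eqref{e:balance}. As $\gamma<\frac56$,
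\[
  \lambda_m^{\frac52}X_m^2X_{m+1}
    \leq CM^2\sum_{n\leq m}\lambda_n^{\frac52-3\gamma}
    \leq CM^2\lambda_m^{\frac52-3\gamma}.
\]
Multiply by $X_{m+1}\leq M\lambda_m^{-\gamma}$ and take square roots to get
\begin{equation}\label{e:product}
  X_mX_{m+1}\leq CM^{\frac32}\lambda_m^{-2\gamma},\qquad m\leq N.
\end{equation}
It follows that $X_m^2\leq CM^{3/2}\lambda_m^{-2\gamma}$ for every $m\leq N$.
For $m=N$ this is \eqref{e:product}. For $m<N$ it follows from
\eqref{e:derivative}, \eqref{e:product} and the equation
\[
  \lambda_m^{\frac52}X_m^2=\dot X_{m+1}+\lambda_{m+1}^{\frac52}X_{m+1}X_{m+2}.
\]
By the minimality of $M$ we conclude that $M^2\leq CM^{3/2}$, so $M$ is bounded
by a constant that depends only on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inviscid}]
Suppose first that $K=1$. The solution constructed in
Section~\ref{s:stability} is a limit of truncated solutions, so it satisfies
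\eqref{e:bound} by Proposition~\ref{p:inviscid}. For general $K$, apply this to
the datum $x/K$ and rescale the solution by $X(t)\mapsto KX(Kt)$, which
preserves the inviscid equations.

Let $Y$ be any inviscid solution with datum $x$ and with $\lambda_n^\gamma Y_n$
bounded uniformly in $n$ and $t$. It is positive, and $\lambda_n^{3/2}Y_n^3\to0$
uniformly in time because $\gamma>\frac12$. The same is true of $X$. Hence
\eqref{e:tail} holds, and Lemma~\ref{l:stability} with $\nu=\mu=0$ gives $Y=X$.

Finally, the pair $X^{[\nu]}$, $X$ satisfies \eqref{e:tail}, by the previous
paragraph and the beginning of Section~\ref{s:viscous}. Lemma~\ref{l:stability}
with $\mu=0$ gives
\[
  \|X^{[\nu]}(t)-X(t)\|_*^2
    \leq\frac\nu2\int_0^t\sum_n\lambda_nX_n^2\,ds
    \leq CK^2\nu t,
\]
where we used \eqref{e:bound} and $\gamma>\frac12$. This implies \eqref{e:rate}.
\end{proof}

\end{document}
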